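\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,enumitem,hyperref}
\setlist[enumerate,1]{label={\rm(\alph*)}}

\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wmin}{W_{\mathrm{min}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Inn}{Inn}
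\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{3-graded causal subalgebras of hermitian Lie algebras\\ via restricted roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a pointed generating invariant cone in a hermitian simple Lie algebra $\g$, let $\tau$ be an involution with $\tau(W)=-W$, and let $h\in\g^\tau$ be hyperbolic. We give a short proof of Oeh's classification of the subalgebras $\g(\tau,h)$ generated by the cones $\pm W\cap\g^{-\tau}_{\pm1}(h)$. An argument with weight polytopes determines the spans of these cones, and $\fsl_2$-theory then expresses the restricted root system of $\g(\tau,h)$ through that of $\g^\tau$. No Jordan algebras or nilpotent orbits are needed. We also complete the original table and show that the theorem, first stated for all $h\in\g^\tau$, fails without the hyperbolicity of $h$.
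\end{abstract}

\section{Introduction}

Let $\g$ be a real simple Lie algebra and $W\subset\g$ a pointed generating closed convex cone that is invariant under inner automorphisms. Such a cone exists precisely when $\g$ is hermitian. Fix an involutive automorphism $\tau$ with $\tau(W)=-W$. To $h\in\g^\tau$ one attaches
\[
C_\pm:=\{x\in\pm W:\ \tau(x)=-x,\ [h,x]=\pm x\}\qquad\text{and}\qquad \g_\pm:=\spann C_\pm .
\]
The subalgebra generated by the two cones is the \emph{3-graded causal subalgebra}
\[
\g(\tau,h)=\g_-\oplus[\g_-,\g_+]\oplus\g_+ .
\]
These algebras were introduced and classified by Oeh \cite{Oeh}, who takes for $W$ the minimal invariant cone $\Wmin$. The aim of this article is a short proof of his classification, in the following form.

\begin{thm}\label{thm:main}
Let $\g$, $W$ and $\tau$ be as above, and let $h\in\g^\tau$ be hyperbolic. Then $\g(\tau,h)$ does not depend on $W$. If it is non-zero, it is a hermitian simple Lie algebra of tube type or a direct sum of two of them, and it is isomorphic to an entry of the row of $(\g,\g^\tau)$ in {\rm Table \ref{tab}}. Conversely, for each such $\tau$, every entry of that row arises from some hyperbolic $h\in\g^\tau$.
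\end{thm}

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|c|l|}
\hline
$\g$ & $\g^\tau$ & $r,\ s,\ a$ & $\g(\tau,h)$\\
\hline\hline
$\su(p,p)$ & $\fsl(p,\C)\oplus\R$ & $p,\ p,\ 2$ & $\su(k,k)\oplus\su(\ell,\ell)$\\
$\fsp(2p,\R)$ & $\fsl(p,\R)\oplus\R$ & $p,\ p,\ 1$ & $\fsp(2k,\R)\oplus\fsp(2\ell,\R)$\\
$\so^*(4p)$, $p\ge2$ & $\su^*(2p)\oplus\R$ & $p,\ p,\ 4$ & $\so^*(4k)\oplus\so^*(4\ell)$\\
$\so(2,p)$, $p\ge3$ & $\so(1,p-1)\oplus\R$ & $2,\ 2,\ p-2$ & $\fsl_2$,\ \ $\fsl_2\oplus\fsl_2$,\ \ $\so(2,p)$\\
$\fe_{7(-25)}$ & $\fe_{6(-26)}\oplus\R$ & $3,\ 3,\ 8$ & $\fsl_2$,\ \ $\fsl_2\oplus\fsl_2$,\ \ $\so(2,10)$,\\
 & & & $\so(2,10)\oplus\fsl_2$,\ \ $\fe_{7(-25)}$\\
\hline\hline
$\so(2,p)$ & $\so(1,q)\oplus\so(1,p-q)$, & $2,\ 2,\ p-2$ & $\fsl_2$,\ \ $\so(2,q+1)$,\\
 & $2\le q\le p-2$ & & $\so(2,p-q+1)$\\
\hline\hline
$\su(p,q)$, $p\ge q$ & $\so(p,q)$ & $q,\ q,\ 2$ & $\fsp(2k,\R)$\\
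$\su(2p,2q)$, $p\ge q$ & $\fsp(p,q)$ & $2q,\ q,\ 2$ & $\so^*(4k)$\\
$\fsp(4p,\R)$ & $\fsp(2p,\C)$ & $2p,\ p,\ 1$ & $\su(k,k)$\\
$\so^*(2p)$, $p\ge3$ & $\so(p,\C)$ & $\lfloor p/2\rfloor,\ \lfloor p/2\rfloor,\ 4$ & $\su(k,k)$\\
$\so(2,p)$, $p\ge3$ & $\so(1,p)$ & $2,\ 1,\ p-2$ & $\fsl_2$\\
$\fe_{6(-14)}$ & $\fsp(2,2)$ & $2,\ 2,\ 6$ & $\fsl_2$,\ \ $\so(2,5)$\\
$\fe_{6(-14)}$ & $\ff_{4(-20)}$ & $2,\ 1,\ 6$ & $\fsl_2$\\
$\fe_{7(-25)}$ & $\su^*(8)$ & $3,\ 3,\ 8$ & $\fsl_2$,\ \ $\so^*(8)$,\ \ $\so^*(12)$\\
\hline
\end{tabular}
\caption{The non-zero algebras $\g(\tau,h)$. Here $p,q\ge1$, the numbers $r$ and $s$ are the real ranks of $\g$ and $\g^\tau$, and $a$ is the multiplicity in (F2) below. In the first block $k,\ell\ge0$ and $1\le k+\ell\le s$; in the third block $1\le k\le s$. In the last column, $\so^*(4)$ stands for its non-compact ideal $\fsl_2=\fsl(2,\R)$.}
\label{tab}
\end{table}

Theorem \ref{thm:main} differs from \cite[Thm.~1.1]{Oeh} in two respects, and both changes are necessary. (All comparisons refer to the arXiv text.)

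First, the statement there allows every $h\in\g^\tau$, and in this generality it is false. Example \ref{ex:counter} exhibits non-hyperbolic elements for which $\g(\tau,h)$ is abelian of dimension two, or has three simple ideals. The proof in \cite{Oeh} starts by replacing $h$ with its hyperbolic part, and this step can change $\g(\tau,h)$. If the cones are defined by means of the hyperbolic part, Theorem \ref{thm:main} covers every $h\in\g^\tau$.

Second, the original table lacks the entry $\fsl_2\oplus\fsl_2$ for $(\fe_{7(-25)},\fe_{6(-26)}\oplus\R)$ and the case $p=q$ of the first two rows of our third block. We have also removed degenerate parameter values, such as $p=1$ in the rows for $\so(2,p)$. Otherwise the tables agree.

The problem comes from the theory of standard subspaces. Neeb \cite{Ne19} computed the Lie wedge of the endomorphism semigroup of a standard subspace attached to an antiunitary representation, and the cones $C_\pm$ make up the part of this wedge that describes proper inclusions.

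Oeh's proof, the only one known to us, reduces to 5-gradings by means of nilpotent orbits of convex type and $(H_1)$-homomorphisms. It then passes to euclidean Jordan algebras and uses the classification of their involutions. For algebras of non-tube type it also uses Kaneyuki's classification of 5-gradings. We replace all of this by two observations, which apply equally in tube and non-tube type:
\begin{itemize}
\item The non-zero vertices of the weight polytope of an element of $W$ are long roots. This determines $\g_\pm$.
\item Bracketing with a vector of $C_+$ interchanges $\g^\tau$ and $\g^{-\tau}$. This identifies the root multiplicities of $\g(\tau,h)$ with root multiplicities of $\g^\tau$.
\end{itemize}
The only classifications we quote are the classical lists of hermitian Lie algebras and of the pairs $(\g,\g^\tau)$. They serve only to name the entries of the table.

Several ingredients have a history. Extracting an extreme weight component of an element of a cone by a limit is a standard device; see \cite{Vi80} and, for the present context, \cite[\S2]{NO21} and \cite[\S3.1]{NOe21}. Proposition \ref{prop:span} is an explicit version of what is obtained by other means in \cite[Prop.~3.5, Thm.~3.9]{Oeh}. Splitting root multiplicities according to $\tau$ is the method of Oshima and Sekiguchi \cite{OS84}. The facts on $\g^\tau$ in Section \ref{sec:inv} are known in substance from \'Olafsson \cite[\S4]{O91} and from Loos's root types of real bounded symmetric domains (\cite[Prop.~11.18]{Lo77}, see also \cite[App.~2]{Zh02}). We prove them directly.

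\subsection*{Content of this article}
Section \ref{sec:cones} states the classical facts we use and computes the span of $W\cap\g_1(h)$. Section \ref{sec:class} brings in the involution, determines the root system of $\g(\tau,h)$, and proves Theorem \ref{thm:main}. It ends with the counterexamples for non-hyperbolic $h$.

\subsection*{Notation}
\begin{itemize}
\item We write $\g_\lambda(h):=\ker(\ad h-\lambda)$. An element $h$ is \emph{hyperbolic} if $\ad h$ is diagonalizable over $\R$.
\item We put $\fh:=\g^\tau$ and $\fq:=\g^{-\tau}$, and $\Inn(\fh)$ is the group of automorphisms of $\g$ generated by $e^{\ad\fh}$.
\item We fix a Cartan involution $\theta$ commuting with $\tau$, with Cartan decomposition $\g=\fk\oplus\fp$. Lengths and angles refer to the Killing form of $\g$.
\end{itemize}

\section{Hermitian Lie algebras and convex cones}\label{sec:cones}

\subsection{Hermitian simple Lie algebras}

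Let $\fa\subset\fp$ be maximal abelian, let $r:=\dim\fa$, and let $\g^\mu$ for $\mu\in\fa^*$ be the weight spaces of $\fa$. Besides the basic theory of restricted roots \cite{Hel78}, we use the following results.

\begin{itemize}
\item[(F1)] (Kostant--Vinberg, \cite{Vi80}) A real simple Lie algebra contains a non-zero pointed invariant closed convex cone if and only if it is hermitian, that is, $\dim\fz(\fk)=1$.

\item[(F2)] (Moore, \cite{Mo64}) There is an orthogonal basis $\eps_1,\dots,\eps_r$ of $\fa^*$, of vectors of equal length, with the following property. Put $E:=\{\pm\eps_1,\dots,\pm\eps_r\}$. The roots of $\g$ are the \emph{long} roots $2\eps$, of multiplicity $1$, the roots $\eps+\delta$ with $\delta\ne\pm\eps$, of a common multiplicity $a>0$, and possibly the elements of $E$. Here $\eps,\delta$ run through $E$. If the elements of $E$ are not roots, so that the root system is $C_r$, then $\g$ is of \emph{tube type}.

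\item[(F3)] (\cite[Ch.~X, Table VI]{Hel78}) A hermitian simple Lie algebra of tube type is determined by $r$ and $a$, where $a$ plays no role if $r=1$. Calling it $\ft(r,a)$, we have $\ft(1,a)=\fsl(2,\R)$ and, for $r\ge2$,
\begin{gather*}
\ft(r,1)=\fsp(2r,\R),\qquad \ft(r,2)=\su(r,r),\qquad \ft(r,4)=\so^*(4r),\\
\ft(2,a)=\so(2,a+2),\qquad \ft(3,8)=\fe_{7(-25)} .
\end{gather*}
We set $\ft(0,a):=\{0\}$. The same reference gives the third column of Table \ref{tab}.

\item[(F4)] (\cite{Ja75}, \cite[Thm.~3.2.8]{HO97}) The pairs $(\g,\g^\tau)$ with $\g$ hermitian simple and $\tau=-1$ on $\fz(\fk)$ are, up to isomorphism, those in the first two columns of Table \ref{tab}. In the first block the summand $\R$ lies in $\fp$.

\item[(F5)] Let $(H,X,Y)$ be an $\fsl_2$-triple acting on a finite-dimensional module $M$. Then $M$ is the sum of the $H$-eigenspaces $M_j$, $j\in\Z$. The operator $X$ maps $M_{-1}$ bijectively onto $M_1$, and $e^{\pi(X-Y)}$ acts on $M_j$ as $(-1)^j$. Moreover $e^{\frac\pi2\ad(X-Y)}X=-Y$.
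\end{itemize}

Our involution is covered by (F4). Indeed, averaging a non-zero element of $W$ over the compact group generated by $e^{\ad\fk}$ gives $0\neq z\in W\cap\fz(\fk)$. Since $\tau(z)\in\{\pm z\}\cap(-W)$, we get $\tau(z)=-z$.

\subsection{Weight polytopes of elements of an invariant cone}

For $x=\sum_\mu x_\mu$ with $x_\mu\in\g^\mu$, let $P(x)\subset\fa^*$ be the convex hull of $\{\mu:x_\mu\ne0\}$. For $\eps\in E$, let $H_\eps\in\fa$ be the coroot of $2\eps$. Thus $\eps(H_\eps)=1$ and $\delta(H_\eps)=0$ for $\delta\in E\setminus\{\pm\eps\}$.

\begin{lem}\label{lem:vertex}
\begin{enumerate}
\item If $x\in W$ and $\mu$ is a vertex of $P(x)$, then $x_\mu\in W$.
\item For $\eps\in E$ there is a unique $X_\eps\in W\cap\g^{2\eps}$ such that $(H_\eps,X_\eps,-\theta X_\eps)$ is an $\fsl_2$-triple. We have $\theta X_\eps=X_{-\eps}$.
\item If the root $\mu$ is not long, then $W\cap\g^\mu=\{0\}$.
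\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $H\in\fa$ which attains its maximum on $P(x)$ only at $\mu$. Then
\[
x_\mu=\lim_{t\to\infty}e^{-t\mu(H)}e^{t\ad H}x\in W .
\]

(b) As $W$ is generating, it contains some $x$ with $x_{2\eps}\ne0$. The root $2\eps$ is a vertex of $P(x)$, because $\mu(H_\eps)\le1$ for all other weights $\mu$. By (a), the pointed cone $W$ meets the line $\g^{2\eps}$ in a half-line. For $0\ne X\in\g^{2\eps}$, the bracket $[\theta X,X]$ is a positive multiple of $H_\eps$, so exactly one point $X_\eps$ of this half-line gives an $\fsl_2$-triple. By (F5), $\theta X_\eps$ is conjugate to $X_\eps$. It therefore lies in $W$ and has the defining property of $X_{-\eps}$.

(c) By (F2) there is $\eps\in E$ with $\mu(H_\eps)=1$. By (F5), an inner automorphism acts on $\g^\mu$ as $-1$. Hence $W\cap\g^\mu\subset W\cap(-W)=\{0\}$.
\end{proof}

\begin{prop}\label{prop:span}
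For $h\in\fa$ put $E(h):=\{\eps\in E:\eps(h)=\frac12\}$. Then
\[
\spann\big(W\cap\g_1(h)\big)=\sum_{\eps,\delta\in E(h)}\g^{\eps+\delta}.
\]
\end{prop}

\begin{proof}
Let $x\in W\cap\g_1(h)$. Every vertex $\mu$ of $P(x)$ satisfies $\mu(h)=1$, and it is a long root by Lemma \ref{lem:vertex}(a),(c). So $P(x)$ lies in the convex hull of $2E(h)$. The set $E(h)$ contains no pair $\pm\eps$, so it is linearly independent. A root in this convex hull has non-negative integer coordinates with sum $2$, and hence equals $\eps+\delta$ with $\eps,\delta\in E(h)$.

Conversely, the left hand side is invariant under $\ad\g_0(h)$ and contains $X_\eps$ for all $\eps\in E(h)$. For distinct $\eps,\delta\in E(h)$ we have $\g^{\delta-\eps}\subset\g_0(h)$. Now (F5), applied to $\sum_j\g^{\delta+j\eps}$, gives $\g^{\delta+\eps}=[X_\eps,\g^{\delta-\eps}]$.
\end{proof}

\section{The classification of the causal subalgebras}\label{sec:class}

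\subsection{The restricted roots of the fixed point algebra}\label{sec:inv}

Choose a maximal abelian subspace $\fb\subset\fh\cap\fp$, put $s:=\dim\fb$, and from now on take $\fa\supset\fb$. For $H\in\fa$, the element $H+\tau H\in\fh\cap\fp$ commutes with $\fb$ and so lies in $\fb$. Hence $\fa$ is $\tau$-invariant with $\fa^\tau=\fb$, and $\tau$ permutes $E$. Since $-\tau$ preserves $W$, the uniqueness in Lemma \ref{lem:vertex}(b) yields
\begin{equation}\label{eq:tauX}
\tau X_\eps=-X_{\tau\eps}.
\end{equation}
We never have $\tau\eps=-\eps$. Otherwise $\eps$ would vanish on $\fb$, and $X_\eps-X_{-\eps}\in\fh\cap\fp$ would commute with $\fb$ without lying in it.

Identify $\fb^*$ with the $\tau$-fixed part of $\fa^*$, so that restriction to $\fb$ becomes $\mu\mapsto\frac12(\mu+\tau\mu)$. It follows that the restrictions of the elements of $E$ form a set
\[
\Lambda=\{\pm\alpha_1,\dots,\pm\alpha_s\},\qquad\text{where $\alpha_1,\dots,\alpha_s$ is an orthogonal basis of $\fb^*$.}
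\]
The elements of $E$ restricting to $\alpha\in\Lambda$ form one $\tau$-orbit, of size $n_\alpha\in\{1,2\}$, and $|\alpha|^2=|\eps_1|^2/n_\alpha$. Let $H_\alpha$ and $X_\alpha$ be the sums of the $H_\eps$ and of the $X_\eps$ over this orbit. As $2\eps-2\delta$ is not a root for $\delta\neq\pm\eps$, the triple $(H_\alpha,X_\alpha,-X_{-\alpha})$ is an $\fsl_2$-triple. By \eqref{eq:tauX} and the definitions,
\[
X_\alpha\in W\cap\fq,\qquad H_\alpha\in\fb,\qquad \alpha(H_\alpha)=1,\qquad \beta(H_\alpha)=0\quad\text{for }\beta\in\Lambda\setminus\{\pm\alpha\}.
\]

Write $\fh^\nu$ and $\fq^\nu$, $\nu\in\fb^*$, for the weight spaces of $\fb$ in $\fh$ and $\fq$, and put $m(\nu):=\dim\fh^\nu$. By (F2), every weight of $\fb$ in $\g$ has the form $\alpha$ or $\alpha+\beta$ with $\alpha,\beta\in\Lambda$. The set $\Sigma_\fh:=\{\nu\ne0:m(\nu)>0\}$ is the restricted root system of the reductive Lie algebra $\fh$, and $m$ is invariant under its Weyl group.

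\begin{lem}\label{lem:mult}
We have $n_\alpha=r/s$ for all $\alpha\in\Lambda$. For $\alpha,\beta\in\Lambda$ with $\beta\ne\pm\alpha$,
\[
\dim\fq^{\alpha+\beta}=m(\alpha-\beta)\qquad\text{and}\qquad m(\alpha+\beta)+m(\alpha-\beta)=a\,r^2/s^2 .
\]
\end{lem}

\begin{proof}
By (F5), $\ad X_\beta$ maps the weight space of $\alpha-\beta$ in $\g$ bijectively onto that of $\alpha+\beta$. Since $X_\beta\in\fq$, it maps $\fh^{\alpha-\beta}$ onto $\fq^{\alpha+\beta}$. This is the first formula. Together with (F2) it gives
\[
m(\alpha+\beta)+m(\alpha-\beta)=\dim\big(\fh^{\alpha+\beta}\oplus\fq^{\alpha+\beta}\big)=a\,n_\alpha n_\beta>0 .
\]
So one of $\alpha\pm\beta$ is a root of $\fh$. Its coroot belongs to an $\fsl_2$-triple, so the weight $2\beta$ of $\g$ takes an integer value on it. This value is $\pm4|\beta|^2/(|\alpha|^2+|\beta|^2)$, which would be $\pm\frac43$ or $\pm\frac83$ if $n_\alpha\ne n_\beta$. Hence all $n_\alpha$ are equal, and $\sum_in_{\alpha_i}=r$ finishes the proof.
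\end{proof}

\begin{lem}\label{lem:types}
Let $s\ge2$. The signs of the $\alpha_i$ can be chosen so that $d:=m(\alpha_i-\alpha_j)>0$ and $d':=m(\alpha_i+\alpha_j)$ do not depend on $i\ne j$. Then $d+d'=ar^2/s^2$, and exactly one of the following holds:
\begin{enumerate}
\item $\Sigma_\fh$ does not span $\fb^*$, and $d'=0$.
\item $s=2$, and $\Sigma_\fh=\{\pm\alpha_1\pm\alpha_2\}$ is of type $A_1\times A_1$, with multiplicities $d,d'>0$.
\item $\Sigma_\fh$ spans $\fb^*$ and is irreducible, and $d=d'$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:mult} we can choose the signs so that $\alpha_1-\alpha_j\in\Sigma_\fh$ for all $j>1$. Since the $\alpha_i$ have equal length, the reflections in these roots generate all permutations of the $\alpha_i$. So $d$ and $d'$ are well defined, and Lemma \ref{lem:mult} gives their sum.

If $\Sigma_\fh$ contains a multiple of some $\alpha_i$, the corresponding reflection interchanges $\alpha_j-\alpha_i$ and $\alpha_j+\alpha_i$. Then $d=d'$ and we are in case (c). Otherwise $\Sigma_\fh$ is $A_{s-1}$ if $d'=0$, and $D_s$ if $d'>0$. The first alternative is (a). The second is (b) for $s=2$. For $s\ge3$ it is (c), because $D_s$ is then irreducible and its roots form a single Weyl group orbit.
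\end{proof}

\subsection{The restricted roots of the causal subalgebra}

\begin{prop}\label{prop:roots}
Let $h\in\fb$ and $I:=\{\alpha\in\Lambda:\alpha(h)=\frac12\}$. Then
\begin{equation}\label{eq:gpm}
\g_\pm=\sum_{\alpha,\beta\in I}\fq^{\pm(\alpha+\beta)} .
\end{equation}
The Lie algebra $\fs:=\g(\tau,h)$ is a direct sum of hermitian simple ideals. Its restricted roots are the $\pm2\alpha$ for $\alpha\in I$, together with the $\pm\alpha\pm\beta$ for distinct $\alpha,\beta\in I$ with $m(\alpha-\beta)>0$. The latter have multiplicity $m(\alpha-\beta)$.
\end{prop}

\begin{proof}
\textbf{Step 1: The generators.} Since $-\tau$ preserves $W\cap\g_1(h)$, the projection $\frac12(1-\tau)$ onto $\fq$ maps this cone onto $C_+$. So $\g_+$ is the projection of the space in Proposition \ref{prop:span}. As $E(h)$ is the preimage of $I$ in $E$, that space is the sum of the weight spaces of $\fb$ for the weights $\alpha+\beta$ with $\alpha,\beta\in I$. This proves \eqref{eq:gpm} for $\g_+$, and replacing $h$ by $-h$ gives it for $\g_-$.

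\textbf{Step 2: $\fs$ is semisimple.} The set $I$ is linearly independent, so no sum of four of its elements is a weight of $\g$. Hence $\g_+$ and $\g_-$ are abelian. The space $[\g_-,\g_+]$ lies in $\fh\cap\g_0(h)$, which normalizes $\g_\pm$ by the invariance of $W$. Thus $\fs=\g_-\oplus[\g_-,\g_+]\oplus\g_+$. By \eqref{eq:gpm} this algebra is $\theta$-invariant, hence reductive. It contains the triples $(H_\alpha,X_\alpha,-X_{-\alpha})$ for $\alpha\in I$, and $\sum_{\alpha\in I}H_\alpha$ acts on $\g_\pm$ as $\pm2$. So $\fs=[\fs,\fs]$ is semisimple, and $\theta$ restricts to a Cartan involution of $\fs$.

\textbf{Step 3: The roots.} The weights of $\fb$ in $\fs$ lie in $\spann I$. They have the form $\pm(\alpha+\beta)$ on $\g_\pm$, and $\alpha-\beta$ on $[\g_-,\g_+]$, with $\alpha,\beta\in I$. In particular, they are determined by their restrictions to $\fc:=\spann\{H_\alpha:\alpha\in I\}$. The centralizer of $\fc$ in $\fs\cap\fp$ therefore lies in $\fh^0\cap\fp=\fb$. Since $\fs\cap\fb$ acts faithfully on $\fs$, its dimension is at most $|I|$, so it equals $\fc$. Thus $\fc$ is maximal abelian in $\fs\cap\fp$.

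Each $2\beta$ with $\beta\in I$ is a root of $\fs$ with coroot $H_\beta$. Its reflection changes the sign of $\beta$ and fixes the rest of $I$. Hence, for $\alpha\neq\beta$, the four weights $\pm\alpha\pm\beta$ have the same multiplicity in $\fs$. By \eqref{eq:gpm} and Lemma \ref{lem:mult}, it is $\dim\fq^{\alpha+\beta}=m(\alpha-\beta)$.

\textbf{Step 4: The simple ideals.} An ideal of $\fs$ commuting with $\fc$ meets $\g_\pm$ trivially, so it commutes with $\g_\pm$ and is zero. The simple ideals therefore correspond to the irreducible components of the root system. Each component contains some $2\alpha$ with $\alpha\in I$, so each simple ideal contains some $X_\alpha$. It thus meets $W$ in a non-zero pointed invariant cone, and it is hermitian by (F1).
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

\begin{proof}
Let $h\in\fh$ be hyperbolic. Its component in $[\fh,\fh]$ is hyperbolic in this semisimple algebra, hence conjugate into $\fb$ under $\Inn(\fh)$. After conjugating we have $h=z+b$ with $z\in\fz(\fh)\cap\fk$ and $b\in\fb$. Then $z\in\fk$ is a difference of commuting hyperbolic elements, so $z=0$. Since $\Inn(\fh)$ preserves $W$ and commutes with $\tau$, we may assume that $h\in\fb$. Formula \eqref{eq:gpm} shows that $\g(\tau,h)$ does not depend on $W$.

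Let $I$ contain $k$ of the $\alpha_i$ and $\ell$ of the $-\alpha_i$, with signs as in Lemma \ref{lem:types} if $s\geq 2$. Then $k+\ell\le s$. Conversely, every pair $k,\ell\geq0$ with $k+\ell\le s$ occurs, namely for
\[
h=\tfrac12\big(H_{\alpha_1}+\dots+H_{\alpha_k}\big)-\tfrac12\big(H_{\alpha_{k+1}}+\dots+H_{\alpha_{k+\ell}}\big).
\]
So both directions of the theorem follow once $\g(\tau,h)$ is expressed through $k$ and $\ell$.

By Proposition \ref{prop:roots}, $\g(\tau,h)$ is zero for $k+\ell=0$, and it is $\fsl(2,\R)$ for $k+\ell=1$. This settles the case $s=1$. Let $s\ge2$. For distinct $\alpha,\beta\in I$, the number $m(\alpha-\beta)$ is $d$ if $\alpha$ and $\beta$ carry the same sign, and $d'$ otherwise. The root system of $\g(\tau,h)$ is therefore $C_k\times C_\ell$ if $d'=0$, and $C_{k+\ell}$ if $d'>0$. Hence $\g(\tau,h)$ has at most two simple ideals, and they are hermitian of tube type. In the three cases of Lemma \ref{lem:types}, the non-zero algebras $\g(\tau,h)$ are exactly the following:
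\begin{enumerate}
\item $\ft(k,d)\oplus\ft(\ell,d)$ with $1\le k+\ell\le s$, where $d=ar^2/s^2$;
\item $\fsl(2,\R)$, $\ft(2,d)$ and $\ft(2,d')$;
\item $\ft(k,d)$ with $1\le k\le s$, where $d=ar^2/(2s^2)$.
\end{enumerate}

It remains to insert the list (F4), where we may assume $s\ge2$.

In the first block of Table \ref{tab}, the centre of $\fh$ meets $\fp$, so $\Sigma_\fh$ does not span $\fb^*$. This is case (a), with $r=s$ and $d=a$.

The second block is case (b), with $\{d,d'\}=\{q-1,\,p-q-1\}$.

In the third block $\fh$ is simple, so that case (c) applies, unless $\fh$ is $\so(2,2)$ or $\so(4,\C)$. These two algebras fall under (b) with $d=d'$, which gives the same answer as (c). The formula $d=ar^2/(2s^2)$ yields
\[
\begin{array}{c|cccccc}
\fh&\so(p,q)&\fsp(p,q)&\fsp(2p,\C)&\so(p,\C)&\fsp(2,2)\subset\fe_{6(-14)}&\su^*(8)\subset\fe_{7(-25)}\\
\hline
d&1&4&2&2&3&4
\end{array}
\]
In all three blocks, (F3) now gives the last column of Table \ref{tab}.
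\end{proof}

\subsection{Non-hyperbolic elements}

\begin{rem}
Let $h\in\fh$ be arbitrary, and let $h_0$ be the hyperbolic part in its Jordan decomposition. Then $h_0\in\fh$, and $\g_{\pm1}(h)$ is the centralizer of $h-h_0$ in $\g_{\pm1}(h_0)$. Hence $\g(\tau,h)\subset\g(\tau,h_0)$, with equality if and only if $h-h_0$ centralizes $\g(\tau,h_0)$. In that case the conclusion of Theorem \ref{thm:main} holds for $h$. In general it does not, as the next example shows.
\end{rem}

\begin{example}\label{ex:counter}
Write the elements of $\g=\fsp(2n,\R)$ as
\[
x(A,B,C):=\begin{pmatrix}A&B\\C&-A^{\mathsf T}\end{pmatrix},\qquad B=B^{\mathsf T},\quad C=C^{\mathsf T}.
\]
Let $W$ consist of those $x(A,B,C)$ for which $\left(\begin{smallmatrix}B&-A\\-A^{\mathsf T}&-C\end{smallmatrix}\right)$ is positive semidefinite. This cone is generated by the orbit of a long root vector, so it is $\pm\Wmin$ by Lemma \ref{lem:vertex}(b). The involution $\tau\big(x(A,B,C)\big):=x(A,-B,-C)$ satisfies $\tau(W)=-W$. Take $h:=x(\frac12\mathbf 1+N,0,0)\in\fh$, where $N$ is a real matrix with spectrum in $i\R$. Then
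\begin{align*}
C_+&=\{x(0,B,0):\ B\ge0,\ NB+BN^{\mathsf T}=0\},\\
C_-&=\{x(0,0,C):\ C\ge0,\ N^{\mathsf T}C+CN=0\},
\end{align*}
and $[x(0,B,0),x(0,0,C)]=x(BC,0,0)$.

(a) Let $n=2$ and $N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The equations say that $B$ is a multiple of $\diag(1,0)$ and $C$ is a multiple of $\diag(0,1)$. Hence $\g(\tau,h)$ is abelian of dimension two.

(b) Let $n=6$ and $N=\diag(J,2J,3J)$ with $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $h$ is even semisimple. The equations say that $B$ and $C$ commute with $N$. Being symmetric, they are then block diagonal with three scalar $2\times2$ blocks. Hence $\g(\tau,h)\cong\fsl(2,\R)^3$.
\end{example}

\begin{thebibliography}{NOe21}

\bibitem[Hel78]{Hel78} Helgason, S., ``Differential Geometry, Lie Groups, and Symmetric Spaces,'' Academic Press, 1978

\bibitem[H\'O97]{HO97} Hilgert, J., and G. \'Olafsson, ``Causal Symmetric Spaces,'' Perspectives in Mathematics {\bf 18}, Academic Press, 1997

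\bibitem[Ja75]{Ja75} Jaffee, H. A., {\it Real forms of hermitian symmetric spaces}, Bull. Amer. Math. Soc. {\bf 81} (1975), 456--458

\bibitem[Lo77]{Lo77} Loos, O., ``Bounded Symmetric Domains and Jordan Pairs,'' Lecture notes, University of California, Irvine, 1977

\bibitem[Mo64]{Mo64} Moore, C. C., {\it Compactifications of symmetric spaces II}, Amer. J. Math. {\bf 86} (1964), 358--378

\bibitem[Ne19]{Ne19} Neeb, K.-H., {\it Finite dimensional semigroups of unitary endomorphisms of standard subspaces}, arXiv:1902.02266

\bibitem[NOe21]{NOe21} Neeb, K.-H., and D. Oeh, {\it Elements in pointed invariant cones in Lie algebras and corresponding affine pairs}, arXiv:2110.07297

\bibitem[N\'O21]{NO21} Neeb, K.-H., and G. \'Olafsson, {\it Wedge domains in compactly causal symmetric spaces}, arXiv:2107.13288

\bibitem[Oeh20]{Oeh} Oeh, D., {\it Classification of 3-graded causal subalgebras of real simple Lie algebras}, arXiv:2001.03125; Transform. Groups, doi:10.1007/s00031-020-09635-8

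\bibitem[\'O91]{O91} \'Olafsson, G., {\it Symmetric spaces of Hermitian type}, Differential Geom. Appl. {\bf 1} (1991), 195--233

\bibitem[OS84]{OS84} Oshima, T., and J. Sekiguchi, {\it The restricted root system of a semisimple symmetric pair}, Adv. Stud. Pure Math. {\bf 4} (1984), 433--497

\bibitem[Vi80]{Vi80} Vinberg, E. B., {\it Invariant convex cones and orderings in Lie groups}, Funct. Anal. Appl. {\bf 14} (1980), 1--10

\bibitem[Zh02]{Zh02} Zhang, G., {\it Branching coefficients of holomorphic representations and Segal--Bargmann transform}, J. Funct. Anal. {\bf 195} (2002), 306--349; arXiv:math/0110212

\end{thebibliography}
\end{document}
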